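\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sdn}{{\Downarrow}}
\newcommand{\lax}{{\bigcirc}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\card}{card}

\title[A Burnside Theorem for Intuitionistic Formulae]{A Burnside Theorem for Intuitionistic Formulae\\ via Finite Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take intuitionistic propositional formulae $A_1,\dots,A_k$ and substitute them into one another for a fixed variable $x$, in any order and any number of times. For $k=1$, Ruitenburg's Theorem says that only finitely many formulae arise up to equivalence. We prove this for every $k$: the monoid of unary polynomials of any Heyting algebra is locally finite. The reason is a transfer principle. If the formulae contain $n$ implications and parameters, then the monoid they generate satisfies every identity of the monoid of unary polynomials of the chain with $n+4$ elements. For fixed $k$ the monoid has at most $2^{O(n^{k-1}\log n)}$ elements, each a composite of length $O(n^k)$, and both bounds are optimal. We also show that local finiteness survives when $\wedge$ and $\vee$, or $\wedge$ and $\to$, are allowed alongside the given formulae.
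\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A monoid is \emph{periodic} if each of its elements has finitely many distinct powers, and \emph{locally finite} if each of its finite subsets generates a finite submonoid. The Burnside problem for a class of monoids asks whether the first property implies the second. The answer is positive for monoids of matrices over a field~\cite{MZ}. In general it is negative, as square-free words show~\cite{MH}.

Intuitionistic propositional calculus $(IPC)$ supplies a remarkable periodic monoid. Fix a variable $x$, call the other variables \emph{parameters}, and compose formulae by substituting them for $x$. Write $\equiv$ for equivalence in $(IPC)$. Ruitenburg's Theorem~\cite{Rui} states that the powers of any formula $A$ satisfy $A^{N+2}\equiv A^N$ for some $N$, although there are infinitely many inequivalent formulae even without parameters. One consequence is the definability of fixpoints of monotone formulae~\cite{Mar,GGS}.

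The original proof is syntactic, gives an $N$ linear in the size of $A$, and has been mechanized by Litak~\cite{Lit}. Ghilardi and Santocanale~\cite{GS18} found a semantic proof, with a much larger $N$, and asked whether semantic arguments can give better bounds. They later showed that periodicity can fail for substitutions that move two variables~\cite{GS20}. These results all concern the powers of one substitution.

In this paper we solve the Burnside problem for Ruitenburg's monoid. Let $\Sigma$ be an alphabet with $k$ letters and let $\bA=(A_a)_{a\in\Sigma}$ be a family of formulae. For words $w$ over $\Sigma$, put
\[
A_\varepsilon:=x,\qquad A_{wa}:=A_a(A_w/x).
\]
The equivalence classes $[A_w]$ form a monoid $M(\bA)$, with $[A_u][A_v]=[A_{uv}]$. The \emph{weight} of $\bA$ is the number of distinct subformulae of its members that are implications or parameters. Let $G_m$ be the monoid of unary polynomials of the $m$-element chain, regarded as a Heyting algebra. Our main result (Theorem~\ref{thm:main}) is the following:
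\begin{quote}
\emph{if $\bA$ has weight at most $n$, then $M(\bA)$ satisfies every identity of the finite monoid $G_{n+4}$; in particular, $M(\bA)$ is finite.}
\end{quote}
There is a converse, up to a constant factor in $n$. So the laws of composition of intuitionistic formulae are those of finitely-valued G\"odel logics, and Ruitenburg's Theorem is the case of the laws in one letter.

\emph{Bounds} come from an explicit law. Call a word \emph{rich} if it contains every letter of $\Sigma$. If $u$ is a product of $n+1$ rich words and $z$ is a product of two rich words, then $[A_{uvz}]$ depends on $v$ only through the parity of the number of occurrences of each letter. Thus, in the middle of a long composite, the formulae behave like commuting involutions. For fixed $k$, we deduce that the largest possible size of $M(\bA)$ is
\[
2^{\Theta(n^{k-1}\log n)}
\]
(Theorem~\ref{thm:bounds}). For $k=1$ the law reads $A^{n+5}\equiv A^{n+3}$, which is a linear bound obtained semantically.

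\emph{Binary connectives} can be added too. The fragments of $(IPC)$ based on $\wedge,\vee$ and on $\wedge,\to$ are locally finite, the second by Diego's Theorem~\cite{Die,McK}. We prove that both remain so when finitely many unary polynomials are adjoined, and that the first also tolerates positive and negative formulae in any number of variables (Theorem~\ref{thm:several}). Known special cases include pseudocomplemented distributive lattices and the NNIL formulae of~\cite{NNIL}. A different extension of Diego's Theorem, by one arbitrary nucleus, is in~\cite{BBC}.

Several of our \emph{tools} are borrowed. Measuring progress by the values of subformulae at $x=\top$ goes back to~\cite{Rui}, and our frontier points are modelled on those of~\cite{GS18}. Ranks of positions in words are familiar from the study of $\mathcal R$-trivial monoids and of Simon's congruence~\cite{BF,FK}. Our counting follows the scheme used in~\cite{KKS} for that congruence, whose index has the same order of growth.

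Section~\ref{sec:classical} presents the method in classical logic, where two truth values suffice. Section~\ref{sec:chains} describes the polynomials of finite chains. In Section~\ref{sec:finite} we isolate the part of a finite Kripke model on which a long composite depends, and in Section~\ref{sec:ranks} we control this part uniformly in the model. The transfer theorem is proved in Section~\ref{sec:main} and the bounds in Section~\ref{sec:bounds}. Section~\ref{sec:several} treats operations of several variables. It ends with a negative answer to Litak's question whether Ruitenburg's Theorem extends to lax logic.

\section{The Classical Case}\label{sec:classical}

Formulae are built using $\bot,\top,\wedge,\vee,\to$; the connectives $\neg$ and $\leftrightarrow$ are abbreviations.

\subsection{Polynomials and identities}

A \emph{unary polynomial} of a Heyting algebra $H$ is a map $H\to H$ defined by a formula in $x$ whose parameters are interpreted in $H$. These maps form a monoid $\Pol(H)$, in which $fg$ means ``first $f$, then $g$''. Every finitely generated submonoid of $\Pol(H)$ is a quotient of some $M(\bA)$.

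For words $u,v$, we say that $u\approx v$ is an \emph{identity} of a monoid $G$ if $u$ and $v$ have the same value under every interpretation of their letters in $G$. Finiteness will come from the following observation of Birkhoff.

\begin{lemma}\label{lem:birkhoff}
A $k$-generated monoid that satisfies all identities of a finite monoid $G$ is a quotient of a submonoid of $G^{G^k}$. In particular it is finite.
\end{lemma}

\begin{proof}
Each word in the generators defines a function $G^k\to G$. These functions form a submonoid of $G^{G^k}$, and two words defining the same function form an identity of $G$.
\end{proof}

\subsection{Two truth values}

The monoid $G_2$ consists of the four self-maps of $\{0,1\}$: the identity, the swap and the two constants. In classical logic, once the truth values of the parameters are fixed, each $A_a$ defines an element of $G_2$. Hence $A_u$ and $A_v$ are classically equivalent whenever $u\approx v$ is an identity of $G_2$. This is the classical transfer theorem.

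We shall need one family of identities of $G_2$. Say that $v$ and $v'$ have \emph{the same parity} if every letter occurs an even number of times in $vv'$.

\begin{lemma}\label{lem:two}
If $z$ is rich and $v,v'$ have the same parity, then $vz\approx v'z$ is an identity of $G_2$.
\end{lemma}

\begin{proof}
If some letter is interpreted as a constant, then so is $z$, and both sides equal this constant. Otherwise all letters lie in a group of order two.
\end{proof}

\section{Polynomials of Finite Chains}\label{sec:chains}

For $m\geq2$, let $\Ch_m$ be the Heyting algebra $0<1<\dots<m-1$, so that $G_m=\Pol(\Ch_m)$. Recall that $i\to j$ is $m-1$ if $i\leq j$, and is $j$ otherwise.

\begin{lemma}\label{lem:chain}
Let $f:\Ch_m\to\Ch_m$ be a map and put $c=f(m-1)$. Then $f\in G_m$ if and only if
\[
f(i)\geq i\ \text{ for } i\leq c,\qquad f(i)=c\ \text{ for } i>c.
\]
In this case
\begin{equation}\label{eq:generic}
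f(x)=\bigvee_{i<m}\bigl(f(i)\wedge(x\leftrightarrow i)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The condition says that $i\wedge f(i)=i\wedge c$ for all $i$. Polynomials satisfy it because $x\wedge A\equiv x\wedge A(\top/x)$. Conversely, assume the condition. In~\eqref{eq:generic} the joinand with $i=x$ is $f(x)$. Any other joinand is $f(i)\wedge i\wedge x\leq c\wedge x\leq f(x)$.
\end{proof}

In particular, $G_m$ contains the constant maps and all \emph{extensive} maps, that is, those with $f(i)\geq i$ for every $i$.

We regard an interpretation of $\Sigma$ in $G_m$ as an automaton with states $0,\dots,m-1$. A \emph{subword} will always mean a subsequence, not necessarily contiguous. Let $\alpha=c_1\cdots c_r$ be a word with $r<m$. An automaton \emph{searches for $\alpha$} if, for each $i<r$, the letter $c_{i+1}$ sends $i$ to $i+1$ and the other letters fix $i$. Started at $0$, it first reaches $r$ when the input read so far first contains $\alpha$ as a subword.

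\section{Composites over Finite Models}\label{sec:finite}

We orient Kripke models as in~\cite{GS18}, so that truth persists downwards. A \emph{model} is a finite poset $P$ with a downset assigned to each parameter. Put $\dn p=\{q\mid q\leq p\}$ and $\sdn p=\{q\mid q<p\}$. For a formula $B$ and a downset $X$, let $B(X)$ be the downset of points forcing $B$ when $x$ is interpreted as $X$. Thus
\[
p\in(B\to C)(X)\quad\text{iff}\quad B(X)\cap\dn p\subseteq C(X).
\]
Two sets \emph{agree on} $U$ if they have the same intersection with $U$. Forcing is \emph{local}: if $X$ and $Y$ agree on a downset $U$, then so do $B(X)$ and $B(Y)$.

Write $X\cdot w$ for $A_w(X)$. This defines a right action of words on downsets. By the finite model property, $A_u\equiv A_v$ if and only if $X\cdot u=X\cdot v$ for every downset $X$ of every model.

Fix a model and put
\[
I:=\bigcap_{a\in\Sigma}P\cdot a.
\]
The minimal points of $P\setminus I$ are the \emph{frontier points}. We let $F$ be the set of these points and put
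\[
Q:=I\cup F=\{p\mid \sdn p\subseteq I\}.
\]
Both $I$ and $Q$ are downsets.

\begin{lemma}\label{lem:basic}
For every downset $X$ and every letter $a$, we have $X\cap I\subseteq X\cdot a$.

Moreover, for every $p\in F$ there are maps $a_p\in G_2$ $(a\in\Sigma)$ with the following property. If $\sdn p\subseteq X$, then $\sdn p\subseteq X\cdot a$, and $a_p$ sends the truth value of ``$p\in X$'' to that of ``$p\in X\cdot a$''. For at least one letter we have $a_p(1)=0$.
\end{lemma}

\begin{proof}
If $q\in X\cap I$, then $X$ and $P$ agree on $\dn q$ and $q\in P\cdot a$, so $q\in X\cdot a$. For $p\in F$ this applies to all points of $\sdn p$. A downset containing $\sdn p$ meets $\dn p$ in either $\sdn p$ or $\dn p$, so locality gives $a_p$. Finally, $p\notin P\cdot a$ for some $a$, and then $a_p(1)=0$.
\end{proof}

So on $I$ the action only adds points, and at a frontier point it becomes classical once everything below has been added. The rest of the model is forgotten by any rich word.

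\begin{lemma}\label{lem:forget}
If $z$ is rich and the downsets $X,Y$ agree on $Q$, then $X\cdot z=Y\cdot z$.
\end{lemma}

\begin{proof}
Let $Q_a=\{p\mid\sdn p\subseteq P\cdot a\}$. This is a downset containing $P\cdot a$, and $Q=\bigcap_aQ_a$. We claim that, for every downset $U$, if $X,Y$ agree on $U\cap Q_a$, then $X\cdot a$ and $Y\cdot a$ agree on $U$.

Let $p\in U$. If $X\cap\dn p$ and $Y\cap\dn p$ are both contained in $P\cdot a$, then they are equal and locality applies. Otherwise we may assume by symmetry that $(X\cap\dn p)\setminus(P\cdot a)$ has a minimal point $q$. Then $q\in U\cap Q_a$, so $q\in Y$ as well. Thus $X$, $Y$ and $P$ agree on $\dn q$, and $q$ lies in neither $X\cdot a$ nor $Y\cdot a$. Since $q\leq p$, the same holds for $p$. This proves the claim.

By induction on a word $w$, if $X,Y$ agree on the intersection of $U$ with the sets $Q_a$ for $a$ occurring in $w$, then $X\cdot w$ and $Y\cdot w$ agree on $U$. Now take $w=z$ and $U=P$.
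\end{proof}

\section{Ranks}\label{sec:ranks}

We next show that, along any word, the positions at which something can be added in $I$ belong to a set determined by the word and the weight alone.

\subsection{Skeletons of words}

Let $w=a_1\cdots a_T$, and write $w[t]$ for its prefix of length $t$. For a subword $\alpha$ of $w$, let $\pos_w(\alpha)$ be the least $t$ such that $\alpha$ is a subword of $w[t]$. Thus $\pos_w(\varepsilon)=0$, and $\pos_w(\alpha a)$ is the position of the first $a$ after $\pos_w(\alpha)$. The \emph{rank} of a position $t\in\{0,\dots,T\}$ is
\[
\rk(t):=\min\{\,|\alpha| \mid \pos_w(\alpha)=t\,\}.
\]
Fix $N\geq1$ and let $0=t_0<t_1<\dots<t_\ell$ be the positions of rank at most $N$. The \emph{$N$-skeleton} of $w$ is the word $\sk_N(w):=a_{t_1}\cdots a_{t_\ell}$. We also put $t_{\ell+1}=T+1$.

Let $\Sub_N(w)$ be the set of subwords of $w$ of length at most $N$. A position $t\geq1$ has rank at most $N$ exactly when $\Sub_N(w[t])\neq\Sub_N(w[t-1])$. Moreover, $\Sub_N(wa)$ is determined by $\Sub_N(w)$ and $a$. Hence, for $\gamma=\sk_N(w)$, induction on $t$ gives
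\begin{equation}\label{eq:sub}
\Sub_N(w[t])=\Sub_N(\gamma[j])\qquad(t_j\leq t<t_{j+1}).
\end{equation}
It follows that
\begin{equation}\label{eq:pos}
\pos_w(\alpha)=t_{\pos_\gamma(\alpha)}\qquad(\alpha\in\Sub_N(w)).
\end{equation}

Finite chains detect skeletons, in the following strong sense.

\begin{lemma}\label{lem:detect}
Let $m\geq N+2$ and let $z=bs$, where the letter $b$ does not occur in $s$. If $uz\approx vz$ is an identity of $G_m$, then $\sk_N(u)=\sk_N(v)$.
\end{lemma}

\begin{proof}
Suppose that the skeletons differ, and let $\gamma$ be their longest common prefix. We may assume that $\sk_N(u)$ begins with $\gamma a$ for a letter $a$. By~\eqref{eq:sub}, there is a subword $\alpha$ of $\gamma$ with $|\alpha|<N$ such that $\alpha a$ is not a subword of $\gamma$.

Suppose first that $\sk_N(v)=\gamma$. Then $\alpha a$ is a subword of $u$ and not of $v$. As the last $b$ in $vz$ is the first letter of $z$, the word $\alpha ab$ is a subword of $uz$ and not of $vz$. Consider the automaton that searches for $\alpha ab$ and fixes all remaining states. It exists because $|\alpha ab|\leq N+1<m$, its maps are extensive, and it separates $uz$ from $vz$. This is a contradiction.

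Otherwise $\sk_N(v)$ begins with $\gamma a'$ for a letter $a'\neq a$. Choose $\alpha'$ for $a'$ as we chose $\alpha$ for $a$. The situation is now symmetric, so we may assume $\pos_\gamma(\alpha')\leq\pos_\gamma(\alpha)$. Let $w$ be either $u$ or $v$, and let $t$ be the position in $w$ of the skeleton letter that follows $\gamma$. By~\eqref{eq:pos}, we have $\pos_w(\alpha')\leq\pos_w(\alpha)<t$. By~\eqref{eq:sub}, neither $\alpha a$ nor $\alpha'a'$ is a subword of $w[t-1]$. So neither $a$ nor $a'$ occurs strictly between $\pos_w(\alpha)$ and $t$. The first of these two letters to occur after $\pos_w(\alpha)$ is therefore $a$ when $w=u$, and $a'$ when $w=v$.

Put $r=|\alpha|$, so that $r+2<m$. Take the automaton that searches for $\alpha$, in which $a$ sends $r$ to $r+1$ and $a'$ sends $r$ to $r+2$, and in which all remaining transitions are loops. Its maps are extensive. From $0$, it reaches $r+1$ on $uz$ and $r+2$ on $vz$, again a contradiction.
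\end{proof}

\subsection{Colours of points}

Let $\bA$ have weight at most $n$, and fix a model. The \emph{colour} $\kappa(p)$ of a point $p$ consists of the following subformulae of members of $\bA$:
\begin{itemize}
\item the parameters true at $p$;
\item the implications $B\to C$ such that $\sdn p\subseteq(B\to C)(P)$.
\end{itemize}
Thus $|\kappa(p)|\leq n$, and $q\leq p$ implies $\kappa(q)\supseteq\kappa(p)$.

\begin{lemma}\label{lem:colour}
Let $X,Y$ be downsets not containing $p$. If $\kappa$ is constant on $\dn p\setminus X$ and on $\dn p\setminus Y$, then, for every letter $a$, we have $p\in X\cdot a$ iff $p\in Y\cdot a$.
\end{lemma}

\begin{proof}
Define $\val(B)\in\{0,1\}$ for subformulae $B$ as follows. Put $\val(x)=0$, give a parameter value $1$ iff it belongs to $\kappa(p)$, and treat $\bot,\top,\wedge,\vee$ classically. Put
\[
\val(B\to C)=1\quad\text{iff}\quad (B\to C)\in\kappa(p)\ \text{ and }\ \val(B)\leq\val(C).
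\]
This definition involves neither $X$ nor $Y$. So it suffices to prove, with $D=\dn p\setminus X$, that for all $q\in D$ we have $q\in B(X)$ iff $\val(B)=1$. We argue by induction on $B$, and only implications need attention.

To test whether $B(X)\cap\dn q\subseteq C(X)$, split $\dn q$ in two parts. The part $\dn q\setminus X$ is a nonempty subset of $D$, so by induction the test succeeds there iff $\val(B)\leq\val(C)$. The part $\dn q\cap X$ is a downset on which $X$ and $P$ agree, so the test succeeds there iff
\begin{equation}\label{eq:inside}
\dn q\cap X\subseteq(B\to C)(P).
\end{equation}
If $B\to C$ belongs to $\kappa(p)=\kappa(q)$, then~\eqref{eq:inside} holds because $\dn q\cap X\subseteq\sdn q$. Conversely, assume~\eqref{eq:inside} and choose $q_0\leq q$ minimal in $D$. Then $\sdn q_0\subseteq\dn q\cap X$, so $B\to C$ belongs to $\kappa(q_0)=\kappa(p)$.
\end{proof}

\begin{lemma}\label{lem:rank}
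Let $X$ be a downset, let $w$ be a word, and put $X_t=X\cdot w[t]$. If $X_t$ and $X_{t-1}$ do not agree on $I$, then $\rk(t)\leq n+1$. Consequently, for $N=n+1$ and $\gamma=\sk_N(w)$,
\begin{equation}\label{eq:skel}
X_t\cap I=(X\cdot\gamma[j])\cap I\qquad(t_j\leq t<t_{j+1}).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}, the sets $X_t\cap I$ increase with $t$. For $p$ in their union, let $\tau(p)$ be the least $t$ with $p\in X_t$. We prove
\[
\rk(\tau(p))\leq n+1-|\kappa(p)|
\]
by induction on $p$ in the finite poset $I$. Note that the right-hand side is at least $1$.

Put $t=\tau(p)$. If $t=0$ there is nothing to prove. If $\tau(q)=t$ for some $q<p$, the induction hypothesis for $q$ suffices. So assume that $t\geq1$ and $X_{t-1}\cap\dn p=\sdn p$. Let $a$ be the letter at position $t$. If this is its first occurrence, then $\rk(t)=1$. Otherwise let $t'$ be the last position before $t$ carrying $a$.

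We have $p\in X_{t-1}\cdot a$ and $p\notin X_{t'-1}\cdot a$, and $\kappa$ is constant on $\dn p\setminus X_{t-1}=\{p\}$. By Lemma~\ref{lem:colour}, $\kappa$ is not constant on $\dn p\setminus X_{t'-1}$. Hence there is $q<p$ with $q\notin X_{t'-1}$ and $|\kappa(q)|>|\kappa(p)|$. Then $t'\leq\tau(q)<t$, so $t$ is the position of the first $a$ after $\tau(q)$. Therefore
\[
\rk(t)\leq\rk(\tau(q))+1\leq n+2-|\kappa(q)|\leq n+1-|\kappa(p)|.
\]
This proves the first statement. Equation~\eqref{eq:skel} follows by induction on $t$, using locality on $I$.
\end{proof}

\section{The Transfer Theorem}\label{sec:main}

It remains to deal with the frontier. A difference at a frontier point will either be destroyed by the end of the word or be visible in a chain.

\begin{proposition}\label{prop:step}
Let $\bA$ have weight at most $n$, and let $z=bs$ be a rich word such that $b$ does not occur in $s$. If $uz\approx vz$ is an identity of $G_{n+4}$, then $A_{uz}\equiv A_{vz}$.
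\end{proposition}

\begin{proof}
Put $N=n+1$. Fix a model and a downset $X$, and let
\[
Y=(X\cdot u)\cap Q,\qquad Y'=(X\cdot v)\cap Q.
\]
By Lemma~\ref{lem:forget} it suffices to prove $Y\cdot z=Y'\cdot z$. By Lemma~\ref{lem:detect}, $u$ and $v$ have the same $N$-skeleton $\gamma$. Denote its positions by $t_j$ in $u$ and by $t'_j$ in $v$. By~\eqref{eq:skel}, $Y$ and $Y'$ agree on $I$.

Say that $z$ \emph{erases} a point $p\in F$ if some prefix of $z$ is sent to the constant map $0$ by the interpretation $a\mapsto a_p$ of Lemma~\ref{lem:basic}.

\smallskip
\emph{Claim 1. If $z$ erases $p$ and $W$ is a downset containing $\sdn p$, then $W\cdot z=(W\cup\{p\})\cdot z$.}

Let $z_0$ be a prefix that acts as the constant $0$. By locality, $W\cdot z_0$ and $(W\cup\{p\})\cdot z_0$ agree on the downset $\{q\mid q\not\geq p\}$. Both omit $p$, and hence every $q\geq p$. So they are equal, and Claim 1 follows.

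\smallskip
\emph{Claim 2. If $p\in F$ belongs to exactly one of $Y,Y'$, then $z$ erases $p$.}

Suppose that $z$ does not erase $p$. Since $z$ is rich, no $a_p$ is the constant $0$. So each letter acts at $p$ as the identity, the swap or the constant $1$. By the last statement of Lemma~\ref{lem:basic}, some letter acts as the swap. No constant letter precedes a swap letter in $z$, for the first swap after it would complete an erasing prefix. Hence $z=z_1z_2$, where $z_1$ consists of identities and at least one swap, and $z_2$ consists of identities and constants $1$.

We have $\sdn p\subseteq Y\cap I=Y'\cap I$. Let $j$ be least with $\sdn p\subseteq X\cdot\gamma[j]$. By~\eqref{eq:skel}, both $X\cdot u[t_j]$ and $X\cdot v[t'_j]$ contain $\sdn p$. They also give $p$ the same truth value $\delta\in\{0,1\}$. This is clear if $j=0$. If $j>0$, the sets $X\cdot u[t_j-1]$ and $X\cdot v[t'_j-1]$ agree on $I$ and fail to contain all of $\sdn p$. Thus they both omit $p$, so they agree on $\dn p$, and the next letter is the same in both words.

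Choose $\alpha$ of length $r\leq N$ with $\pos_u(\alpha)=t_j$. By~\eqref{eq:pos}, also $\pos_v(\alpha)=t'_j$. We build an automaton on $\Ch_{n+4}$, which contains the state $r+2$. On the states below $r$ it searches for $\alpha$, except that the last step of the search leads to $r+\delta$. Its initial state is $0$ if $r>0$, and $\delta$ if $r=0$. On the remaining states a letter $a$ acts as follows:
\[
\begin{array}{l|cc}
a_p & \text{image of } r & \text{image of } i>r\\ \hline
\text{identity} & r & i\\
\text{swap} & r+1 & r\\
\text{constant }1 & r+2 & i
\end{array}
\]
The maps of the first and third kind are extensive. Those of the second kind satisfy Lemma~\ref{lem:chain} with $c=r$. So all of them belong to $G_{n+4}$.

After reading $u[t_j]$ or $v[t'_j]$, the automaton is in state $r+\delta$. From then on it imitates the maps $a_p$, with $r$ standing for $0$ and every larger state standing for $1$. By Lemma~\ref{lem:basic} and our assumption on $p$, one of the words $u,v$ leads to $r$ and the other to some $i>r$. The word $z_1$ maps $\{r,i\}$ onto $\{r,r+1\}$. The word $z_2$ fixes $r+1$ and sends $r$ to $r$ or $r+2$. So $uz$ and $vz$ lead to different states, contrary to the hypothesis. This proves Claim 2.

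\smallskip
By Claim 2, the downset $Y\cup Y'$ arises from either $Y$ or $Y'$ by adding, one at a time, erased frontier points $p$ with $\sdn p\subseteq Y\cap Y'$. By Claim 1, we get $Y\cdot z=(Y\cup Y')\cdot z=Y'\cdot z$.
\end{proof}

\begin{theorem}[Transfer Theorem]\label{thm:main}
If $\bA$ has weight at most $n$, then $M(\bA)$ satisfies every identity of $G_{n+4}$. In particular, $M(\bA)$ is finite.

Conversely, an identity that holds in $M(\bA)$ for all finite families $\bA$ of weight at most $3m$ holds in $G_m$.
\end{theorem}

\begin{proof}
Identities are preserved when words are substituted for letters. So it suffices to prove $A_u\equiv A_v$ for every identity $u\approx v$ of $G_{n+4}$ over $\Sigma$. Interpreting one letter as a constant and the others as the identity, we see that $u$ and $v$ contain the same letters. We argue by induction on the number of these letters, the case of no letters being trivial. Discarding the unused members of $\bA$ does not increase the weight, so we may assume that $u$ and $v$ are rich.

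Write $u=u'bs$ and $v=v'b's'$, where $bs$ and $b's'$ are the shortest rich suffixes. Thus $s$ contains every letter except $b$, and $s'$ every letter except $b'$. If $b\neq b'$, interpret $b$ as the constant $0$, $b'$ as the constant $1$, and the other letters as the identity. Then $u$ is the constant $1$ and $v$ is the constant $0$, which is impossible. So $b=b'$.

Since $b$ can be interpreted as any constant, independently of the other letters, $s\approx s'$ is an identity of $G_{n+4}$. By induction, $A_s\equiv A_{s'}$. Also, $u'bs\approx v'bs$ is an identity of $G_{n+4}$. Proposition~\ref{prop:step} now gives
\[
A_u=A_{u'bs}\equiv A_{v'bs}\equiv A_{v'bs'}=A_v .
\]
Finiteness follows from Lemma~\ref{lem:birkhoff}.

For the converse, take one letter for each $f\in G_m$ and put
\[
A_f=\bigvee_{i<m}\bigl(y_{f(i)}\wedge(x\leftrightarrow y_i)\bigr).
\]
This family has weight $3m$. Interpreting $y_i$ as $i$ and using~\eqref{eq:generic}, we see that $G_m$ is a quotient of $M(\bA)$.
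\end{proof}

\begin{corollary}\label{cor:pol}
The monoid $\Pol(H)$ is locally finite for every Heyting algebra $H$. A finitely generated monoid is a quotient of a submonoid of some $\Pol(H)$ if and only if it satisfies all identities of some $G_m$.
\end{corollary}

\begin{proof}
Only the last ``if'' is not immediate from the theorem. It follows from Lemma~\ref{lem:birkhoff}, since~\eqref{eq:generic} shows that a finite power $G_m^r$ embeds in $\Pol(\Ch_m^r)$.
\end{proof}

\section{Optimal Bounds}\label{sec:bounds}

The following law is the analogue of $A^{N+2}\equiv A^N$ for several formulae.

\begin{proposition}\label{prop:law}
Let $\bA$ have weight at most $n$. Let $u$ be a product of $n+1$ rich words and $z$ a product of two rich words. If $v$ and $v'$ have the same parity, then
\[
A_{uvz}\equiv A_{uv'z}.
\]
\end{proposition}

\begin{proof}
Fix a model and a downset $X$, and write $z=z_1z_2$ with $z_1,z_2$ rich. Every word of length at most $n+1$ is a subword of $u$. So, in any word $uw$, the positions beyond $u$ have rank greater than $n+1$. By Lemma~\ref{lem:rank}, all the sets $X\cdot uw$ agree with $X\cdot u$ on $I$.

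Let $p\in F$. If $\sdn p\not\subseteq X\cdot u$, then $p$ belongs to none of these sets. Otherwise, Lemmas~\ref{lem:basic} and~\ref{lem:two} show that $p\in X\cdot uvz_1$ iff $p\in X\cdot uv'z_1$. So $X\cdot uvz_1$ and $X\cdot uv'z_1$ agree on $Q$. Apply Lemma~\ref{lem:forget} to $z_2$.
\end{proof}

The period two in Ruitenburg's Theorem now takes the following form.

\begin{corollary}
Every group contained in $M(\bA)$ is an elementary abelian $2$-group of order at most $2^k$.
\end{corollary}

\begin{proof}
Let $W$ be the set of words representing elements of the group, and discard the letters that occur in no word of $W$. As $W$ is closed under concatenation, it contains a rich word. Since the group is finite, a positive power $u$ of this word represents its unit. Every $v\in W$ represents the same element as $u^{n+1}vu^2$, and this element depends only on the parity of $v$. So the group is a quotient of a subgroup of $(\mathbb Z/2\mathbb Z)^k$.
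\end{proof}

Consider all families $\bA$ of $k$ formulae of weight at most $n$. Let $\card_k(n)$ be the largest size of $M(\bA)$. Let $\len_k(n)$ be the least $\ell$ such that, for each such family, every element of $M(\bA)$ is represented by a word of length at most $\ell$.

\begin{theorem}\label{thm:bounds}
For all $k$ and $n$ we have $\len_k(n)<(n+5)^k$. For fixed $k\geq1$ and $n\to\infty$,
\[
\len_k(n)=\Theta(n^k),\qquad \log\card_k(n)=\Theta(n^{k-1}\log n).
\]
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Call a word \emph{poor} if it is not rich. Cut off shortest rich prefixes from a word $w$ until a poor word remains. Each factor cut off is a poor word followed by a letter. If there are at least $n+3$ such factors, keep the first $n+1$, cut off two shortest rich suffixes from the rest, and replace what lies between by a word of the same parity and of length at most $k$. By Proposition~\ref{prop:law}, this does not change $[A_w]$. In all cases, $[A_w]$ is represented by a product of at most $n+3$ poor words and at most $n+3+k$ letters.

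A poor word uses at most $k-1$ letters, so
\[
\len_k(n)\leq(n+3)(\len_{k-1}(n)+1)+k,\qquad \len_0(n)=0.
\]
Since $k+1\leq2(n+5)^{k-1}$ for $k\geq1$, induction gives $\len_k(n)+1\leq(n+5)^k$. In particular $\card_1(n)\leq n+5$. For $k\geq2$, single letters and the empty word are poor, so
\[
\card_k(n)\leq\bigl(k\cdot\card_{k-1}(n)\bigr)^{2n+6+k}.
\]
Hence $\log\card_k(n)=O(n^{k-1}\log n)$.

\emph{Lower bounds.} Let $\Sigma=\{b_1,\dots,b_k\}$. For $h\geq1$ put $N=kh$ and $m=N+2$. Using distinct parameters $y_i$ and $y_{a,i}$, let
\[
A_a=\bigvee_{i<m}\bigl(y_{a,i}\wedge(x\leftrightarrow y_i)\bigr)\qquad(a\in\Sigma).
\]
This family has weight $(k+3)m$. By~\eqref{eq:generic}, every interpretation of $\Sigma$ in $G_m$ arises from a choice of its parameters. So $A_u\equiv A_v$ implies that $ub_1\approx vb_1$ is an identity of $G_m$, and then $\sk_N(u)=\sk_N(v)$ by Lemma~\ref{lem:detect}.

Define $W_1=\{b_1^j\mid0\leq j\leq h\}$ and, for $1<i\leq k$,
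\[
W_i=\{w_1b_iw_2b_i\cdots w_hb_i\mid w_1,\dots,w_h\in W_{i-1}\}.
\]
By induction on $i$, all positions in a word of $W_i$ have rank at most $ih$. Indeed, the $j$-th occurrence of $b_i$ is $\pos(b_i^j)$, and the position $\pos_{w_j}(\alpha)$ of the factor $w_j$ is $\pos(b_i^{j-1}\alpha)$ in the whole word. So each $u\in W_k$ is its own $N$-skeleton, and $A_u\equiv A_v$ implies $u=\sk_N(v)$.

It follows that the words of $W_k$ represent distinct elements and that none of them can be shortened. There are $(h+1)^{h^{k-1}}$ such words, and the longest has length at least $h^k$. Finally, the largest $h$ with $(k+3)(kh+2)\leq n$ is $\Theta(n)$.
\end{proof}

For fixed $k$, the formulae used for the lower bounds have $O(n)$ symbols. The asymptotic estimates therefore also hold with the total number of symbols in place of the weight.

\begin{corollary}
Given $\bA$ and a formula $B$, it is decidable whether $B\equiv A_w$ for some word $w$. For fixed $k$, the problem is \textsc{Pspace}-complete.
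\end{corollary}

\begin{proof}
Try all words $a_1\cdots a_T$ with $T<(n+5)^k$. With $x_0=x$ and fresh variables $x_1,\dots,x_T$, such a word represents $B$ iff
\[
\bigwedge_{t=1}^T\bigl(x_t\leftrightarrow A_{a_t}(x_{t-1}/x)\bigr)\to(x_T\leftrightarrow B)
\]
is provable. For fixed $k$ this formula has polynomial size, and provability is \textsc{Pspace}-complete~\cite{Sta}. For hardness, take all $A_a$ equal to $x$ and $B=x\wedge C$, where $x$ does not occur in $C$. Then the answer is positive iff $C$ is provable.
\end{proof}

\section{Operations of Several Variables}\label{sec:several}

We now allow intermediate results to be combined. The argument of this section is algebraic and independent of the previous ones. It gives finiteness for more operations, without the identities or the bounds.

A \emph{term over} a Heyting algebra $H$ is a formula in variables $x_1,x_2,\dots$ and constants from $H$. An occurrence of a variable is \emph{negative} if it lies in the antecedents of an odd number of implications, and \emph{positive} otherwise. Call a term \emph{separated} if it does not contain a positive occurrence of one variable together with a negative occurrence of a different variable. All unary terms are separated. So are the terms in which all occurrences have the same sign, such as $x_1\wedge x_2$ and $x_1\vee x_2$.

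We use two classical facts. By Diego's Theorem~\cite{Die,McK}, the closure of a finite subset of a Heyting algebra under $\wedge$ and $\to$ is finite. By Glivenko's Theorem, the elements $\neg h$ of a Heyting algebra form a Boolean algebra that is a quotient of it. So there are finitely many of them when the algebra is finitely generated.

\begin{theorem}\label{thm:several}
Let $H$ be a Heyting algebra and $\cT$ a finite set of terms over $H$. Suppose that either
\begin{enumerate}
\item[(a)] every term of $\cT$ is separated, or
\item[(b)] every term of $\cT$ is unary or is one of $x_1\wedge x_2$ and $x_1\to x_2$.
\end{enumerate}
Then the closure $S$ of any finite set $E\subseteq H$ under the operations defined by $\cT$ is finite.
\end{theorem}

\begin{proof}
In case (a) let $\cT_1=\cT$, and in case (b) let $\cT_1$ be the set of unary terms of $\cT$. Let $e$ be the largest nesting depth of implications in $\cT_1$, or $0$ if $\cT_1$ is empty. Let $L$ be a finite sublattice of $H$ containing $\bot$, $\top$, the set $E$ and the constants of $\cT$. We argue by lexicographic induction on $(e,|L|)$, for all $H$ at once. If $|L|=1$, then $H$ is trivial.

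For $c\in L\setminus\{\top\}$, the map $h\mapsto h\wedge c$ is a Heyting homomorphism onto the interval $[\bot,c]$. It identifies $c$ with $\top$, so it maps $L$ onto a smaller lattice. By induction, $\{s\wedge c\mid s\in S\}$ is finite. Put
\[
d:=\bigvee(L\setminus\{\top\}).
\]
By distributivity, $\{s\wedge d\mid s\in S\}$ is finite. Note that $c\vee d\in\{d,\top\}$ for every $c\in L$.

Let $Z$ be the set of elements $d\to t(\vec s)$, where $t$ is a subterm of a term of $\cT$ and $\vec s$ is a tuple from $S$. Such an element depends only on $t$ and the elements $s_i\wedge d$, so $Z$ is finite. In every Heyting algebra we have
\begin{equation}\label{eq:glue}
g\to h=\bigl(d\to(g\to h)\bigr)\wedge\bigl((g\vee d)\to(h\vee d)\bigr),
\end{equation}
because the two factors are $(g\wedge d)\to h$ and $g\to(h\vee d)$. The second factor is above $d$, so
\begin{equation}\label{eq:glue2}
(g\to h)\vee d=\bigl((d\to(g\to h))\vee d\bigr)\wedge\bigl((g\vee d)\to(h\vee d)\bigr).
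\end{equation}
Put $Z'=\{z\vee d\mid z\in Z\}\cup\{d,\top\}$.

Suppose that $e=0$. In case (a) we have $S\subseteq L$. In case (b), each $t\in\cT_1$ is a unary lattice term, so $t(s)\vee d\in\{d,s\vee d,\top\}$. Together with~\eqref{eq:glue2}, this shows that all $s\vee d$ with $s\in S$ lie in the closure of $Z'$ under $\wedge$ and $\to$. This closure is finite by Diego's Theorem. Since $s$ is determined by $s\wedge d$ and $s\vee d$, the set $S$ is finite.

Suppose now that $e>0$. The interval $[d,\top]$ is a Heyting algebra with the operations $\wedge,\vee,\to$ of $H$ and with least element $d$. Let $K$ be its subalgebra generated by $Z'$. By~\eqref{eq:glue2}, and by induction on the generation of $S$ and on subterms, $t(\vec s)\vee d\in K$ for every subterm $t$ and every tuple $\vec s$ from $S$. By Glivenko's Theorem the set
\[
R:=\{h\to d\mid h\in K\}
\]
is finite. It contains $\top$.

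Let $t_1\to t_2$ be an implication in a term of $\cT_1$ such that $t_1,t_2$ contain no implications. For a tuple $\vec s$ from $S$, put $g_i=t_i(\vec s)\vee d$. We claim that
\begin{equation}\label{eq:collapse}
g_1\to g_2\in R\cup\{g_2\}.
\end{equation}
This is clear if $g_1$ or $g_2$ belongs to $\{d,\top\}$, and in particular if $t_1$ or $t_2$ has no variables. Otherwise both terms contain variables. The occurrences in $t_1$ and those in $t_2$ have opposite signs, so by separation they are all occurrences of one variable $x_i$. Then $g_1=g_2=s_i\vee d$, and $g_1\to g_2=\top$. This proves~\eqref{eq:collapse}.

By~\eqref{eq:glue} and~\eqref{eq:collapse}, at each tuple from $S$ the term $t_1\to t_2$ has the same value as one of the finitely many implication-free terms
\[
z\wedge\rho,\qquad z\wedge(t_2\vee d)\qquad(z\in Z,\ \rho\in R).
\]
Replace all innermost implications of the terms of $\cT_1$ by such terms, in all possible ways. The surviving occurrences of variables keep their signs. So we obtain a finite set $\cT_1'$ of terms of depth less than $e$, separated in case (a) and unary in case (b). Each value of a term of $\cT_1$ at a tuple from $S$ is the value of a term of $\cT_1'$ at that tuple. Hence $S$ is contained in the closure of $E$ under $\cT_1'\cup(\cT\setminus\cT_1)$, which is finite by induction.
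\end{proof}

The two cases cannot be merged, since $\vee$ and $\to$ generate the infinite Rieger--Nishimura lattice from $\bot$ and one variable.

To apply the theorem to substitutions, divide a finite set of variables into blocks $V_1,\dots,V_r$. Call a substitution $\sigma$ of these variables \emph{block triangular} if, for $x\in V_j$, the formula $\sigma(x)$ involves only $V_1\cup\dots\cup V_j$ and is separated when the variables outside $V_j$ are regarded as constants. With singleton blocks, these are all substitutions of the form $x_i\mapsto B_i(x_1,\dots,x_i)$. With a block of fixed parameters followed by one more block, they include the positive substitutions whose fixpoints were studied by Mardaev~\cite{Mar}.

\begin{corollary}
For a fixed division into blocks, finitely many block triangular substitutions generate a finite monoid of endomorphisms of the free Heyting algebra.
\end{corollary}

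\begin{proof}
Let $S_j$ be the set of images of variables of $V_1\cup\dots\cup V_j$ under the monoid. Suppose that $S_{j-1}$ is finite, where $S_0=\emptyset$. For a generator $\sigma$ and $x\in V_j$, replace the variables of the earlier blocks in $\sigma(x)$ by constants from $S_{j-1}$ in all possible ways. This gives a finite set of separated terms. For $\mu$ in the monoid, $\mu(\sigma(x))$ is the value of one of these terms at $(\mu(y))_{y\in V_j}$. So $S_j$ lies in the closure of $V_j\cup S_{j-1}$ under these terms, which is finite by Theorem~\ref{thm:several}.
\end{proof}

Finally, the restriction to operations definable in $(IPC)$ matters. Propositional lax logic adds a connective $\lax$, interpreted as a nucleus, that is, a meet-preserving closure operator. Litak~\cite[Open Problem~1]{Lit} asked whether the powers of every formula of this logic are ultimately periodic.

\begin{proposition}
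In propositional lax logic, the powers of $A=\lax x\vee(\lax x\to x)$ are pairwise inequivalent.
\end{proposition}

\begin{proof}
Take points $p_i,q_i$ for $i\geq0$, with one point strictly below another iff its index is smaller. For a downset $X$, let $\lax X$ be the set of points $r$ such that every $q_i\leq r$ belongs to $X$. This defines a nucleus. Let $X_i$ be the set of points of index less than $i$. Then $\lax X_i=X_i\cup\{p_i\}$. So $\lax X_i\to X_i$ consists of the points $r\not\geq p_i$, and equals $X_i\cup\{q_i\}$. Hence $A(X_i)=X_{i+1}$, and the sets $A^i(\emptyset)=X_i$ are distinct.
\end{proof}

Our results cover unary, triangular and positive substitutions. We do not know whether \emph{every} finitely generated periodic monoid of endomorphisms of a finitely generated free Heyting algebra is finite.

\begin{thebibliography}{99}

\bibitem{BBC}
G.~Bezhanishvili, N.~Bezhanishvili, L.~Carai, D.~Gabelaia, S.~Ghilardi, and M.~Jibladze.
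Diego's theorem for nuclear implicative semilattices.
\emph{Indag. Math.}, 32, 2021. arXiv:2001.11060.

\bibitem{BF}
J.~A. Brzozowski and F.~E. Fich.
Languages of $\mathcal R$-trivial monoids.
\emph{J. Comput. System Sci.}, 20:32--49, 1980.

\bibitem{Die}
A.~Diego.
\emph{Sur les alg\`ebres de Hilbert}.
Gauthier-Villars, Paris, 1966.

\bibitem{FK}
L.~Fleischer and M.~Kufleitner.
Testing Simon's congruence.
In \emph{MFCS 2018}, volume 117 of \emph{LIPIcs}, 2018.

\bibitem{GGS}
S.~Ghilardi, M.~J. Gouveia, and L.~Santocanale.
Fixed-point elimination in the intuitionistic propositional calculus.
\emph{ACM Trans. Comput. Log.}, 21(1), 2020. arXiv:1803.01552.

\bibitem{GS18}
S.~Ghilardi and L.~Santocanale.
Ruitenburg's theorem via duality and bounded bisimulations.
In \emph{Advances in Modal Logic}, volume~12, 2018. arXiv:1804.06130.

\bibitem{GS20}
S.~Ghilardi and L.~Santocanale.
Free Heyting algebra endomorphisms: Ruitenburg's theorem and beyond.
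\emph{Math. Structures Comput. Sci.}, 30, 2020. arXiv:1901.01252.

\bibitem{KKS}
P.~Karandikar, M.~Kufleitner, and Ph.~Schnoebelen.
On the index of Simon's congruence for piecewise testability.
\emph{Inform. Process. Lett.}, 115:515--519, 2015. arXiv:1310.1278.

\bibitem{Lit}
T.~Litak.
Ruitenburg's theorem mechanized and contextualized.
In \emph{Fixed Points in Computer Science (FICS 2024)}. arXiv:2402.01840.

\bibitem{Mar}
S.~I. Mardaev.
Least fixed points in Grzegorczyk's logic and in the intuitionistic propositional logic.
\emph{Algebra and Logic}, 32:279--288, 1993.

\bibitem{McK}
C.~G. McKay.
The decidability of certain intermediate propositional logics.
\emph{J. Symbolic Logic}, 33:258--264, 1968.

\bibitem{MZ}
R.~McNaughton and Y.~Zalcstein.
The Burnside problem for semigroups.
\emph{J. Algebra}, 34:292--299, 1975.

\bibitem{MH}
M.~Morse and G.~A. Hedlund.
Unending chess, symbolic dynamics and a problem in semigroups.
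\emph{Duke Math. J.}, 11:1--7, 1944.

\bibitem{Rui}
W.~Ruitenburg.
On the period of sequences $(A^n(p))$ in intuitionistic propositional calculus.
\emph{J. Symbolic Logic}, 49:892--899, 1984.

\bibitem{Sta}
R.~Statman.
Intuitionistic propositional logic is polynomial-space complete.
\emph{Theoret. Comput. Sci.}, 9:67--72, 1979.

\bibitem{NNIL}
A.~Visser, J.~van Benthem, D.~de~Jongh, and G.~R. Renardel~de Lavalette.
NNIL, a study in intuitionistic propositional logic.
In \emph{Modal Logic and Process Algebra}, pages 289--326. CSLI, Stanford, 1995.

\end{thebibliography}

\end{document}
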